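# Power series in three variables detect noetherian rings: a converse to the flatness of completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a commutative ring $R$ is noetherian if and only if $R[[x,y,z]]$ is coherent, and also if and only if $(x,y,z)$-adic completion preserves flatness over $R[[x,y,z]]$. In the coherence statement, three variables cannot be reduced to two. We also prove a nonarchimedean analogue: a complete Tate ring is strongly noetherian if and only if its Tate algebras are all coherent, if and only if each is flat over the previous one.

## 1. Introduction

All rings are commutative, and "complete" includes "separated".

### Known results

Over a noetherian ring, the adic completion of a flat module is flat ([SP, Tag 0AGW], [Ye, Theorem 0.1]). Yekutieli studied what remains of this over other rings. He calls a module $M$ *$\mathfrak a$-adically flat* if $\operatorname{Tor}_i(N,M)=0$ for all $i>0$ and all $\mathfrak a$-torsion modules $N$. He proves three things.

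- Completion preserves adic flatness when $\mathfrak a$ is weakly proregular [Ye, Theorem 0.4].
- Over a noetherian ring, complete adically flat modules are flat [Ye, Theorem 0.5].
- The second statement can fail over a non-noetherian ring [Ye, Theorem 6.2].

In rigid geometry, Fujiwara, Gabber and Kato [FGK, FK] extended the Artin–Rees and flatness properties of completion to complete rings that are noetherian away from the ideal. Huber's theory of adic spaces [Hu] uses the related class of strongly noetherian Tate rings. All these hypotheses are sufficient conditions. They leave open whether completion preserves flatness on some larger class of rings that is stable under adjoining variables.

A natural candidate would be a class of coherent rings. For polynomial variables such classes exist: every polynomial ring over a valuation ring is coherent. For power series, coherence has been studied one family of coefficient rings at a time.

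- Brewer, Rutter and Watkins [BRW] treated $R[[x]]$ for von Neumann regular $R$.
- Jøndrup and Small [JS] and Anderson and Watkins [AW] proved that $V[[x]]$ is not coherent for most valuation domains $V$.
- Wang [Wa] and Aouichaoui, Jones and Wang [AJW] completed that case in 2026. For non-noetherian $V$, the ring $V[[x]]$ is coherent exactly when $V$ is almost maximal with value group $\mathbb R$.

### New results

We settle both the flatness question and the coherence question for all coefficient rings, in three or more variables.

**Theorem A.** *Let $R$ be a ring, $n\ge 3$, $S=R[[x_1,\dots,x_n]]$ and $\mathfrak m=(x_1,\dots,x_n)$. The following are equivalent.*

1. *$R$ is noetherian.*
2. *$S$ is coherent.*
3. *The $\mathfrak m$-adic completion of every flat $S$-module is flat.*
4. *Every $\mathfrak m$-adically complete, $\mathfrak m$-adically flat $S$-module is flat.*
5. *The $\mathfrak m$-adic completion of the free $S$-module of countably infinite rank is flat.*

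Thus neither coherence nor the flatness theorem holds on any class of rings that is stable under $R\mapsto R[[x]]$ and contains a non-noetherian ring.

The bound $n\geq3$ is sharp for (2), by an example going back to Soublin [So]. If $k$ is a field and $R=k^{\mathbb N}$, then $R[[x,y]]=k[[x,y]]^{\mathbb N}$. Over $k[[x,y]]$, the kernel of a matrix with $p$ columns is free of rank at most $p$. Over the product ring such a kernel therefore has $p$ generators, so $R[[x,y]]$ is coherent.

A *complete Tate ring* is a topological ring $R=A[1/t]$, where the open subring $A$ is $t$-adically complete and $t\in A$ is a nonzerodivisor. Write $R_n=R\langle x_1,\dots,x_n\rangle$ and $A_n=A\langle x_1,\dots,x_n\rangle$ for the rings of power series whose coefficients tend to $0$. The ring $R$ is *strongly noetherian* if every $R_n$ is noetherian.

**Theorem B.** *Let $R=A[1/t]$ be a complete Tate ring. If $R_3$ is coherent, or if $R_3\to R_4$ is flat, then $R$ is noetherian. Moreover, the following are equivalent.*

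1. *$R$ is strongly noetherian.*
2. *Every $R_n$ is coherent.*
3. *Every map $R_n\to R_{n+1}$ is flat.*
4. *For every $n$, the $t$-adic completion of every flat $A_n$-module is flat.*

So Huber's hypothesis is necessary as well as sufficient for these properties. For example, over any non-noetherian perfectoid Tate ring, the projection from the $4$-dimensional to the $3$-dimensional polydisc is not flat on rings of functions.

In both theorems the implications from (1) are known. The converses are, to my knowledge, new. I do not classify the rings for which $R[[x]]$ or $R[[x,y]]$ is coherent.

### Method

Section 3 constructs a four-generated ideal in three variables that depends on infinitely many free parameters. Its quotient has explicit socle elements, and over a field arbitrarily many of them can be made linearly independent. The construction is inspired by the work of Burch, Kohn and Bruns [Bu, Ko, Br] on complicated ideals with few generators.

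Section 4 superposes infinitely many such specializations in one ideal, using lacunary series in the spirit of Arnold [Ar]. This proves the theorems unless the failure of the noetherian property comes from nilpotent elements of bounded index. Sections 5–7 treat that case.

## 2. Reduction to a statement about kernels

In Sections 2–7 we work in one of two cases.

- **Formal case:** $R$ is any ring and $S=R[[x,y,z]]$.
- **Tate case:** $R=A[1/t]$ is a complete Tate ring and $S=R\langle x,y,z\rangle$.

In any ring of series in $x,y,z$ we write $\mathfrak m=(x,y,z)$. In both cases $S/\mathfrak m=R$.

A *kernel* over a ring means the kernel of a map between finite free modules. A ring is coherent if and only if all kernels are finitely generated. Call it *countably coherent* if every countable subset of a kernel $K$ lies in a finitely generated submodule of $K$. Both properties pass to quotients by finitely generated ideals, since a kernel over such a quotient is the image of a kernel over the original ring.

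Sections 3–7 prove the following statement.

**Theorem C.** *The ring $R$ is noetherian under each of these hypotheses.*

- **(F1)** *Formal case: $S$ is coherent.*
- **(F2)** *Formal case: the $\mathfrak m$-adic completion $\widehat F$ of $F=S^{(\mathbb N)}$ is flat over $S$.*
- **(T)** *Tate case: $S$ is countably coherent.*

**Lemma 2.1.** *Each of the three hypotheses implies:*

$(*)$ *If $K\subseteq S^p$ is a kernel and $k_n\in K$ tends to $0$ in the $\mathfrak m$-adic topology of $S^p$, then all the $k_n$ lie in one finitely generated submodule of $K$.*

*Under* (F2), *moreover, $k_n\in\mathfrak mK$ for all large $n$.*

*Proof.* Only (F2) needs an argument. The module $\widehat F$ consists of the sequences in $S$ that tend to $0$. Write $K=\ker\phi$. The sequence $(k_n)$ is an element of $\ker(\phi\otimes\widehat F)$, which by flatness is the image of $K\otimes\widehat F$. So there are $l_1,\dots,l_d\in K$ with $k_n=\sum_j h_{j,n}l_j$, where $h_{j,n}\to0$ as $n\to\infty$. ∎

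## 3. A four-generated ideal with a large socle

Let $C$ be a ring, and let $u_n,v_n\in C[[x,y,z]]$, $n\ge0$, be arbitrary *parameters*. Put $\xi_n=x$ for even $n$ and $\xi_n=y$ for odd $n$. Define $2\times2$ matrices $Y_n$, with determinants $\delta_n$, by the equations

$$
a_n=\begin{cases}x\,u_n\,\delta_{n+2}&\text{if }4\mid n,\\ \xi_n u_n&\text{otherwise,}\end{cases}
\qquad b_n=zv_n,
$$

$$
\begin{pmatrix}f_n\\ g_n\end{pmatrix}=Y_{n+1}\begin{pmatrix}a_n\\ b_n\end{pmatrix},
\qquad
Y_n=\begin{pmatrix}a_n^2&f_n\\ b_n^2&a_n^2+g_n\end{pmatrix}.
$$

These equations have a unique solution. Indeed, they define a self-map of the set of sequences $(Y_n)$. We have $a_n,b_n\in\mathfrak m$, and $\delta_{n+2}$ enters $a_n$ multiplied by $x$. So sequences congruent modulo $\mathfrak m^N$ are sent to sequences congruent modulo $\mathfrak m^{N+1}$, and the map has a unique fixed point.

The same argument applies modulo any power of $\mathfrak m$. Hence the construction commutes with change of the ring $C$ and with reduction modulo $\mathfrak m^N$.

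In the Tate case, suppose all $u_n,v_n$ lie in $tA\langle x,y,z\rangle$. The same argument with $t$ in place of $\mathfrak m$ then shows that the solution lies in $A\langle x,y,z\rangle$. In that situation all ideals below are formed in $S$.

Put
$$I_n=(a_n^2,b_n^2,f_n,g_n),\qquad \sigma_n=a_nb_n .$$
Thus $I_n$ is generated by the entries of $Y_n$, and $I_n\subseteq(a_n,b_n)$. For $4\mid n$ put
$$\nu_n=u_n\delta_{n+2}\,u_{n+1}v_{n+1},\qquad \mu_n=\sigma_0\sigma_1\cdots\sigma_n\,\nu_n .$$

**Lemma 3.1.** *For all $n$ we have $\sigma_n\,(I_{n+1}+(a_n,b_n))\subseteq\mathfrak m I_n$. For $4\mid n$ we have*
$$\mathfrak m\,\nu_n\subseteq I_{n+1}+(a_n),\qquad \mathfrak m\,\mu_n\subseteq\mathfrak m^{n+1}I_0 .$$

*Proof.* Write $a=a_n$ and $b=b_n$. If $(p,q)$ is a row of $Y_{n+1}$, then $p,q\in\mathfrak m$ and $h=pa+qb\in I_n$. The first assertion follows from
$$abp=bh-qb^2,\qquad abq=ah-pa^2,\qquad ab\cdot a=b\cdot a^2,\qquad ab\cdot b=a\cdot b^2 .$$

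Multiplying by the adjugate of $Y_{n+2}$ shows that $\delta_{n+2}a_{n+1}$ and $\delta_{n+2}b_{n+1}$ lie in $I_{n+1}$. For $4\mid n$, these two elements divide $y\nu_n$ and $z\nu_n$ respectively, while $a_n$ divides $x\nu_n$. This gives the second assertion. The third follows by applying the first one $n+1$ times. ∎

For $r\ge1$, $s\in C$ and positive integers $\mathbf e=(e_0,\dots,e_{4r-2})$, consider the parameters
$$
u_n=s\,\xi_n^{e_n},\quad v_n=s\,z^{e_n}\quad(n\le 4r-2),\qquad u_n=v_n=0\quad(n>4r-2).\tag{3.1}
$$

**Lemma 3.2.** *Let $\kappa$ be a field, $s\in\kappa^\times$ and $r,N\geq1$. There is a tuple $\mathbf e$, with all $e_n\ge N$, such that for the parameters* (3.1) *the $r$ elements $\mu_0,\mu_4,\dots,\mu_{4r-4}$ are $\kappa$-linearly independent in $\kappa[[x,y,z]]/I_0$.*

*Proof.* Put $U=\kappa[[x,y,z]]$ and $\ell=4r-2$.

*Step 1. For any $\mathbf e$ and any $n<\ell$, multiplication by $\sigma_n$ induces an injection*
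$$U/(I_{n+1}+(a_n,b_n))\hookrightarrow U/I_n.\tag{3.2}$$

Modulo $z$ we have $b_m\equiv g_m\equiv0$ for all $m$, so $\delta_m\equiv a_m^4$. It follows that, for $m\le\ell$, the element $a_m$ is congruent modulo $z$ to a nonzero constant times a positive power of $\xi_m$. (If $4\mid m$, use that $m+2\le\ell$ and $\xi_{m+2}=x$.) Therefore $a_n,b_n,\delta_{n+1}$ is a system of parameters of $U$, and hence a regular sequence.

Write $a=a_n$ and $b=b_n$, and suppose that
$$c\,ab\equiv\lambda f_n+\lambda' g_n \pmod{(a^2,b^2)}.$$
The module $(a,b)/(a,b)^2$ is free over $U/(a,b)$ on $a$ and $b$. Hence $(\lambda,\lambda')Y_{n+1}\equiv0$ modulo $(a,b)$. Since $\delta_{n+1}$ is a nonzerodivisor modulo $(a,b)$, we get $\lambda,\lambda'\in(a,b)$. Thus $c\,ab\in ab\,I_{n+1}+(a^2,b^2)$. As $((a^2,b^2):ab)=(a,b)$, it follows that $c\in I_{n+1}+(a,b)$.

*Step 2. Choice of exponents.* Let $T_n$ be the largest finite length submodule of $U/I_n$. The ideal $I_{n+1}$ depends only on $e_{n+1},\dots,e_\ell$. Take $e_\ell=N$, and successively choose $e_n\ge e_{n+1}$ so large that
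$$T_{n+1}\cap\mathfrak m^{e_n}(U/I_{n+1})=0.$$
This is possible by Krull's intersection theorem, because $T_{n+1}$ has finite length. Since $a_n,b_n\in\mathfrak m^{e_n}$, the module $T_{n+1}$ injects into the source of (3.2).

*Step 3. If $4\mid n$ and $n<\ell$, then the class of $\nu_n$ in the source of* (3.2) *is not in the image of $T_{n+1}$.*

Put $e=e_{n+1}$ and
$$U'=U/(a_{n+1},b_{n+1})=U/(y^{e+1},z^{e+1}).$$
Since $b_n\in(b_{n+1})$, the source of (3.2) maps onto $U'/a_nU'$. The element $x$ is a nonzerodivisor on $U'$, so $T_{n+1}$ maps to zero in $U'$.

The element $\alpha=u_n\delta_{n+2}$ is not in $(y,z)$, so it too is a nonzerodivisor on $U'$. We have $a_n=x\alpha$ and $\nu_n=s^2(yz)^e\alpha$. Since $(yz)^e\notin xU'$, the element $\nu_n$ is nonzero in $U'/a_nU'$.

*Step 4.* We claim that for $0\le n\le\ell$ the elements
$$\sigma_n\cdots\sigma_m\nu_m\qquad(n\le m\le\ell,\ 4\mid m)$$
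lie in $T_n$ and are linearly independent. They are killed by $\mathfrak m$ by Lemma 3.1. For $n=\ell$ the list is empty. Steps 1–3 give the passage from $n+1$ to $n$. The case $n=0$ is the lemma. ∎

## 4. Superposing the specializations

The conclusion of the next proposition is Arnold's "strong finite type" condition [Ar].

**Proposition 4.1.** *Assume $(*)$. For every ideal $P\subseteq R$ there are a finitely generated ideal $\mathfrak b\subseteq P$ and an integer $k\geq 1$ such that $p^k\in\mathfrak b$ for all $p\in P$.*

*Proof.* Suppose this fails for $P$.

For fixed $r$, $\mathbf e$ and $N$, a ring $C$ and an element $s\in C$, put
$$W(C,s)=C[[x,y,z]]/(I_0+\mathfrak m^N),$$
formed with the parameters (3.1). This is the base change, along $X\mapsto s$, of the finitely presented $\mathbb Z[X]$-module $W(\mathbb Z[X],X)$. Call $W(C,s)$ *large* if no $C$-submodule generated by $r-1$ elements contains all of $\mu_0,\mu_4,\dots,\mu_{4r-4}$.

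Starting from $N_0=1$, we choose for each $r\ge1$:

- an element $s_r\in P$;
- a tuple $\mathbf e^{(r)}=(e^{(r)}_0,\dots,e^{(r)}_{4r-2})$ with entries at least $N_{r-1}$;
- an integer $N_r>N_{r-1}$.

We require that $W(C_r,s_r)$ be large for the data $r,\mathbf e^{(r)},N_r$, where $C_r=R/(s_1,\dots,s_{r-1})$. In the Tate case we also require $s_r\in t^rA$.

Suppose the earlier choices have been made. For each $k\ge1$ there is $p_k\in P$ with $p_k^k\ne0$ in $C_r$. In the Tate case, multiply $p_k$ by a power of the unit $t$ so that $p_k\in t^rA$. The element $p=(p_k)$ of $\prod_k C_r$ is not nilpotent, so some homomorphism from $\prod_kC_r$ to a field $\kappa$ sends it to an element $s\ne0$. Lemma 3.2 and Krull's intersection theorem give $\mathbf e^{(r)}$ and $N_r$ for which $W(\kappa,s)$ is large.

Tensoring with a finitely presented module commutes with products, so
$$W\Bigl(\prod_kC_r,\;p\Bigr)=\prod_kW(C_r,p_k).$$
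If no factor on the right were large, then the left side would not be large, and neither would its base change $W(\kappa,s)$. So we may take $s_r=p_k$ for some $k$.

Now apply the construction of Section 3 in $S$, with the parameters
$$u_n=\sum_{r:\,4r-2\ge n}s_r\,\xi_n^{e_n^{(r)}},\qquad v_n=\sum_{r:\,4r-2\ge n}s_r\,z^{e_n^{(r)}}.$$
These series converge $\mathfrak m$-adically, and in the Tate case they lie in $tA\langle x,y,z\rangle$.

In $C_r[[x,y,z]]/\mathfrak m^{N_r}$, the terms with index less than $r$ vanish because of their coefficients. The terms with index greater than $r$ vanish because of their degrees. So for every $r$ we obtain an $R$-linear map
$$S/I_0\longrightarrow W(C_r,s_r)\tag{4.1}$$
that sends each $\mu_n$ to $\mu_n$.

Let $\phi:S^4\to S$ be given by the four generators of $I_0$, and consider the kernel
$$K=\{(\mu,\alpha,\beta,\gamma)\in S\oplus(S^4)^3:\ x\mu=\phi(\alpha),\ y\mu=\phi(\beta),\ z\mu=\phi(\gamma)\}.$$
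By Lemma 3.1, each $\mu_n$ is the first coordinate of an element of $K$ whose coordinates all lie in $\mathfrak m^{n+1}$. By $(*)$, there are $l_1,\dots,l_d\in(I_0:\mathfrak m)$ such that every $\mu_n$ lies in $(l_1,\dots,l_d)$.

In $S/I_0$ the $l_i$ are killed by $\mathfrak m$, so every $\mu_n$ is an $R$-linear combination of them. Applying (4.1) with $r=d+1$ contradicts largeness. ∎

## 5. Passing to quotients

Until the end of Section 7, assume one of (F1), (F2), (T), and suppose that $R$ is not noetherian.

Choose an ideal $P$ that is maximal among the ideals that are not finitely generated. By Cohen's argument $P$ is prime, and $R/P$ is noetherian. Fix $\mathfrak b\subseteq P$ and $k$ as in Proposition 4.1. Then
$$R/\mathfrak c\ \text{ is noetherian whenever }\mathfrak b\subseteq\mathfrak c\text{ and }\mathfrak c\not\subseteq P.\tag{5.1}$$
Indeed, every prime containing $\mathfrak c$ strictly contains $P$ and so is finitely generated. Cohen's theorem then applies.

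We want to replace $R$ by $R/\mathfrak b$. In the Tate case this requires the next lemma. We use the open mapping theorem ([He], [We, Theorem 6.16]): a continuous linear surjection between closed submodules of finite free $R$-modules is open. We say that an $A$-module has *bounded torsion* if one power of $t$ kills all its $t$-power torsion.

**Lemma 5.1.** *Assume* (T). *Let $\mathfrak c_0\subseteq A$ be a finitely generated ideal such that $\mathfrak c=\mathfrak c_0R$ contains $\mathfrak b$. Then $M=A/\mathfrak c_0$ has bounded torsion.*

*Proof.* Suppose not. For a finite set $E\subseteq A$, let $M_E$ be the submodule of $M$ killed by $E$. Call $E$ *bad* if $M_E$ has unbounded torsion. The empty set is bad.

The ideals $\sqrt{\mathfrak c+ER}$ contain $P$, and $R/P$ is noetherian. So we can choose a bad $E$ for which $\mathfrak r=\sqrt{\mathfrak c+ER}$ is maximal. For finite $E'\subseteq A$ we then have
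$$E\cup E'\text{ is bad}\iff E'\subseteq\mathfrak r.\tag{5.2}$$
The forward implication is maximality. For the converse it suffices to add one element $a\in\mathfrak r\cap A$ at a time. Some $t^ja^m$ kills $M_E$. If $t^e$ killed the torsion of $M_{E\cup\{a\}}$, then $t^{j+me}$ would kill the torsion of $M_E$.

*Case 1: $\mathfrak r=P$.* We show that every countable subset of $P$ lies in a finitely generated subideal of $P$. It suffices to treat a sequence $p_1,p_2,\ldots\in P\cap A$.

By (5.2), there is $m_n\in A$ whose class in $M$ is killed by $E$, by $p_1,\dots,p_n$ and by $t^n$, but not by $t^{n-1}$. Put
$$g=\sum_{n\ge1}t^nm_n\,x^{2^n}.$$
All coefficients of $g$ lie in $\mathfrak c_0$, and $p_it^nm_n\in t^n\mathfrak c_0$ for $n\ge i$. Hence $p_ig\in\mathfrak c_0A\langle x\rangle$.

The ideal $(\mathfrak cS:g)$ is the image of a kernel. By (T), all the $p_i$ lie in a finitely generated subideal of it. So it suffices to show that the constant term $h_0$ of any $h\in(\mathfrak cS:g)$ lies in $P$.

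Setting $y=z=0$ and multiplying by a power of $t$, we may assume that $h=\sum h_ix^i\in A\langle x\rangle$ and $hg\in\mathfrak c_0A\langle x\rangle$. Fix $j\geq1$. The coefficient of $x^{2^n}$ in $hg$ is
$$h_0t^nm_n+\sum_{i<n}h_{2^n-2^i}\,t^im_i .$$
For large $n$, both this coefficient and the sum over $i$ lie in $t^j\mathfrak c_0$. Cancelling $t^j$ gives $h_0t^{n-j}m_n\in\mathfrak c_0$. Thus $t^{n-j}m_n$ defines a torsion element of $M_{E\cup\{h_0\}}$ that is not killed by $t^{j-1}$. As $j$ was arbitrary, (5.2) gives $h_0\in P$.

Every finitely generated subideal of $P$ is nilpotent modulo $\mathfrak b$. Failure of nilpotence is witnessed by countably many elements, so $P$ itself is nilpotent modulo $\mathfrak b$. Also, every countably generated submodule of $P/P^2$ lies in a finitely generated module over the noetherian ring $R/P$. Hence $P/P^2$ is finitely generated. Together these facts make $P$ finitely generated, a contradiction.

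*Case 2: $\mathfrak r\ne P$.* By (5.1), the ring $D=R/(\mathfrak c+ER)$ is noetherian. Let $\gamma:A^p\to A$ have image $\mathfrak c_0$, and extend it to $R^p$. Put
$$Z=\{(m,(\lambda_a)_{a\in E})\in R\times(R^p)^E:\ am=\gamma(\lambda_a)\text{ for all }a\in E\},$$
$$Z'=\{(m,(\lambda_a),\lambda)\in Z\times R^p:\ m=\gamma(\lambda)\}.$$
These are closed submodules of finite free modules. Let $Z_0$ and $Z_0'$ be their subsets of points with coordinates in $A$. Let $\pi:Z'\to Z$ be the projection and $B=\pi(Z')$. Then
$$M_E=Z_0/\pi(Z_0'),\qquad M_E[1/t]=Z/B .$$

The ring $R=S/\mathfrak m$ is countably coherent, and $Z$ is a kernel over it. So every countable subset of the $D$-module $Z/B$ lies in a finitely generated submodule. Hence $Z/B$ is noetherian.

A standard argument now shows that $B$ is closed. Let $\zeta_1,\dots,\zeta_d\in\overline B$ generate $\overline B/B$. By the open mapping theorem for $Z'\oplus R^d\to\overline B$, the subgroup $B+\sum tA\zeta_i$ is open in $\overline B$. It is also dense, so it equals $\overline B$. Since $t$ lies in the Jacobson radical of $A$, Nakayama's lemma gives $\zeta_i\in B$ for all $i$.

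The open mapping theorem for $Z'\to B$ now gives $t^e(B\cap Z_0)\subseteq\pi(Z_0')$ for some $e$. So $M_E$ has bounded torsion, a contradiction. ∎

**Corollary 5.2.** *If $\mathfrak c$ is finitely generated and $\mathfrak b\subseteq\mathfrak c\subseteq P$, then the assumed hypothesis* (F1), (F2) *or* (T) *also holds for $R/\mathfrak c$.*

*Proof.* In the formal case, finite generation of $\mathfrak c$ gives $S/\mathfrak cS=(R/\mathfrak c)[[x,y,z]]$. Likewise $\widehat F=R^{(\mathbb N)}[[x,y,z]]$ reduces modulo $\mathfrak c$ to $(R/\mathfrak c)^{(\mathbb N)}[[x,y,z]]$. This handles (F1) and (F2).

In the Tate case, write $\mathfrak c=\mathfrak c_0R$ with $\mathfrak c_0\subseteq A$ finitely generated. Lemma 5.1 gives an $e$ with $\mathfrak c\cap t^{n+e}A\subseteq t^n\mathfrak c_0$ for all $n$. So $\mathfrak c$ is closed, and every series in $S$ with coefficients in $\mathfrak c$ lies in $\mathfrak cS$. Thus $R/\mathfrak c$ is a complete Tate ring, and $(R/\mathfrak c)\langle x,y,z\rangle=S/\mathfrak cS$ is countably coherent. ∎

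The ideal $P/\mathfrak c$ is still maximal among the ideals that are not finitely generated. We may therefore assume from now on that $\mathfrak b=0$, so that
$$p^k=0\ \text{ for all }p\in P,\qquad R/cR\text{ is noetherian for all }c\notin P.\tag{5.3}$$

## 6. The local ring at $P$ has a nonzero socle

**Proposition 6.1.** *There is $q\in R$ such that, in $R_P$, we have $q\ne0$ and $qP=0$.*

*Proof.* Let $j\geq 1$ be least such that some $q\in R$ satisfies, in $R_P$, both $q\neq0$ and $qp^j=0$ for all $p\in P$. Such a $j$ exists by (5.3). Fix such a $q$, and suppose $j\ge2$.

By minimality of $j$, for every $q'$ that is nonzero in $R_P$ there is $p\in P$ with $q'p^{j-1}\ne0$ in $R_P$. Also $q(p^{j-1})^2=0$ in $R_P$. After multiplying $p^{j-1}$ by an element outside $P$, this last equation holds in $R$.

Repeating this step, we find $\beta_n,\gamma_n,\epsilon_n\in R$, $n\geq 1$, such that
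$$q\beta_n^2=q\gamma_n^2=q\epsilon_n^2=0\ \text{ in }R,\qquad \pi_n:=q\prod_{i\le n}\beta_i\gamma_i\epsilon_i\neq0\ \text{ in }R_P .$$
Put
$$\alpha_n=q\,\beta_1\cdots\beta_{n-1}\gamma_n\epsilon_n,\qquad w_n=\gamma_1\cdots\gamma_{n-1}\beta_n,\qquad \rho_n=\epsilon_1\cdots\epsilon_{n-1}.$$
Then
$$\alpha_mw_n=0\ \ (m\ne n),\qquad \rho_n\alpha_m=0\ \ (m<n),\qquad \rho_n\alpha_nw_n=\pi_n.\tag{6.1}$$
We derive a contradiction under each hypothesis.

*Tate case.* Rescaling by powers of $t$, assume that $q$ and all $\beta_n,\gamma_n,\epsilon_n$ lie in $A$. Choose increasing integers $e_n>n$ with $\pi_n\notin t^{e_n-n}A$, and put $f=\sum_n t^{e_n}\alpha_n\in A$.

By (6.1), $fw_n=t^{e_n}\alpha_nw_n$. Lemma 5.1, applied to $\mathfrak c_0=fA$, gives $c\ge1$ such that $t^c\alpha_nw_n\in fA$ for all $n$. Since $\rho_nf\in t^{e_n}A$, multiplying by $\rho_n$ gives $t^c\pi_n\in t^{e_n}A$. For $n=c$ this contradicts the choice of $e_n$.

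*Formal case.* Put $f(X)=\sum_{n\ge1}\alpha_nX^n$, and consider the kernel
$$K=\{(g,h)\in S^2:\ f(xz)\,g=f(yz)\,h\}.$$
By (6.1), it contains $k_n=(w_ny^n,\,w_nx^n)$.

For $(g,h)\in K$, let $g_{[i]}\in R$ be the coefficient of the monomial $y^i$ in $g$. Multiply the defining equation by $\rho_n$ and compare the coefficients of $x^ny^iz^n$. This gives $\rho_n\alpha_ng_{[i]}=0$ for $i<n$. Therefore
$$\lambda_n:K\to R=S/\mathfrak m,\qquad \lambda_n(g,h)=\rho_n\alpha_n\,g_{[n]},$$
is $S$-linear. It satisfies $\lambda_n(k_n)=\pi_n\neq0$.

So $k_n\to0$, but $k_n\notin\mathfrak mK$ for every $n$. Under (F2) this contradicts Lemma 2.1.

Under (F1), the module $K$ is generated by finitely many elements, say $d$. Give $x,y,z$ the weights $1,1,-1$. Both $f(xz)$ and $f(yz)$ have weight $0$, so the weight components of an element of $K$ again lie in $K$. The map $\lambda_n$ depends only on the component of weight $n$. Hence
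$$K/\mathfrak mK\longrightarrow\bigoplus_{n=1}^{d+1}\lambda_n(K)$$
is surjective. Each summand is a finitely generated $R$-module whose localization at $P$ is nonzero. By Nakayama's lemma the target needs at least $d+1$ generators, a contradiction.

Thus $j=1$. ∎

## 7. End of the proof of Theorem C

We use two simple facts.

**(i)** Let $g\in S$ involve only the variable $x$. Let $p_i\in R$ satisfy $p_ig=0$, and let $e_i\to\infty$. Then there are $h_1,\dots,h_d\in R[[x]]$, each killing $g$, such that every $p_ix^{e_i}$ lies in $(h_1,\dots,h_d)R[[x]]$.

To see this, apply $(*)$ to the annihilator of $g$ in $S$, and then set $y=z=0$.

**(ii)** Let $N$ be a module over a noetherian ring $D$, and let $p_n\in N$. If all the $p_nx^n$ lie in a finitely generated $D[[x]]$-submodule of $N[[x]]$, then $\sum_nDp_n$ is finitely generated.

Indeed, $D[[x]]$ is noetherian, so finitely many of the $p_nx^n$ generate all the others. Now compare coefficients.

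**Step 1. We may assume $PR_P=0$.**

Put $\mathfrak n=PR_P$. Take $q$ as in Proposition 6.1, and let $\mathfrak k=\operatorname{ann}_R(q)$. Then $\mathfrak k\subseteq P$ and $\mathfrak kR_P=\mathfrak n$.

Let $\Phi_1,\Phi_2,\dots$ be any finite subsets of $\mathfrak k$. Apply (i) with $g=q$ to the elements $px^n$, $p\in\Phi_n$. We obtain an integer $d$ such that each $\Phi_n$ lies in an ideal $J_n$ generated by $d(n+1)$ elements of $\mathfrak k$, namely the coefficients of $h_1,\dots,h_d$ in degrees at most $n$.

By (5.3), $J_n^{kd(n+1)}=0$. Also, the image of $J_n$ spans a subspace of $\mathfrak n/\mathfrak n^2$ of dimension at most $d(n+1)$.

If $\mathfrak n$ were not nilpotent, we could choose $\Phi_n$ generating an ideal with nonzero $n^2$-th power. If $\mathfrak n/\mathfrak n^2$ were infinite-dimensional, we could choose $\Phi_n$ spanning a subspace of dimension $n^2$. Either choice contradicts the bounds above for large $n$.

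So $\mathfrak n$ is nilpotent and $\mathfrak n/\mathfrak n^2$ is finite-dimensional. Hence $\mathfrak n$ is generated by finitely many elements of $P$. By Corollary 5.2 we may divide by them.

Every element of $P$ is now killed by some $c\notin P$. By (5.3), every finitely generated ideal contained in $P$ is a noetherian module.

**Step 2. For $c\notin P$, the ideal $\operatorname{ann}_R(c)\subseteq P$ is a noetherian module.**

Given any sequence $p_n\in\operatorname{ann}_R(c)$, apply (i) with $g=c$, and then (ii) with $D=R/cR$ and $N=\operatorname{ann}_R(c)$. It follows that the $p_n$ generate a finitely generated ideal.

**Step 3. For every finite set $E\subseteq P$ and every finitely generated ideal $J\subseteq P$, we have $\operatorname{ann}_P(E)\not\subseteq P^2+J$.**

The module $P/\operatorname{ann}_P(E)$ embeds in the noetherian module $\bigoplus_{a\in E}Ra$, so it is finitely generated. If the assertion failed, we would therefore have $P=P^2+J'$ for a finitely generated ideal $J'\subseteq P$.

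In $\bar R=R/J'$, the ideal $\bar P=P/J'$ then satisfies $\bar P=\bar P^2$. By (5.3), it is nilpotent modulo each $c\notin P$, so $\bar P\subseteq c\bar R$. Each element of $\bar P$ is killed by some such $c$. Hence $\bar P=\bar P^2=0$, and $P$ is finitely generated, a contradiction.

**Step 4. The final contradiction.**

For $n=0,1,2,\dots$, choose successively:

- $c_n\notin P$ that kills $q_0,\dots,q_{n-1}$;
- $q_n\in P$ that kills $p_0,\dots,p_{n-1}$ and satisfies $c_n^{\,n+1}q_n\ne0$;
- $p_n\in P$ that kills $q_0,\dots,q_n$ and satisfies $p_n\notin P^2+(p_0,\dots,p_{n-1})$.

Step 3 permits the last two choices. For $q_n$, use $J=\operatorname{ann}_R(c_n^{n+1})$, which is finitely generated by Step 2. In the Tate case, rescale so that $q_n\in t^nA$.

Put $g=\sum_n q_nx^n\in S$. Every $p_n$ kills $g$. By (i), all the $p_nx^n$ lie in an ideal $(h_1,\dots,h_d)$ of $R[[x]]$ with $h_ig=0$ for each $i$.

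Suppose all the $h_i$ had their coefficients in $P$. Then (ii), with $D=R/P$ and $N=P/P^2$, would contradict the choice of the $p_n$. So some $h_i$ has the form $\theta+x^mh$, where $\theta$ is a polynomial with coefficients in $P$ and $h(0)\notin P$.

The polynomial $\theta$ is nilpotent, say $\theta^e=0$. From $x^mhg=-\theta g$ we get $x^{me}h^eg=0$, so $h^eg=0$. Put $c=h(0)^e\notin P$. Comparing coefficients and using induction on $n$ gives
$$c^{\,n+1}q_n=0\qquad\text{for all }n.\tag{7.1}$$

Let $Q=(q_0,q_1,\dots)$. By Step 2, $\operatorname{ann}_Q(c)$ is finitely generated. So it lies in some $(q_0,\dots,q_{j-1})$ and is killed by $c_j$.

If $q\in Q$ and $c^mq=0$ with $m\geq1$, then $c^{m-1}q\in\operatorname{ann}_Q(c)$, so $c^{m-1}(c_jq)=0$. By induction on $m$, we get $c_j^{\,m}q=0$. Applying this to (7.1) with $n=j$ yields $c_j^{\,j+1}q_j=0$, contrary to the choice of $q_j$.

This proves Theorem C. ∎

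## 8. Proofs of Theorems A and B

*Proof of Theorem A.* If $R$ is noetherian, so is $S$. Then (2) holds, and (3) and (4) are [Ye, Theorems 0.1 and 0.5].

Clearly (3) implies (5). The ideal $\mathfrak m$ is weakly proregular, because $x_1^j,\dots,x_n^j$ is a regular sequence for every $j\geq 1$. So the completion of a free module is complete and adically flat [Ye, Theorems 0.2 and 0.4]. Hence (4) implies (5).

Conditions (2) and (5) are preserved on dividing by $x_4,\dots,x_n$. They then become (F1) and (F2), and Theorem C gives (1). ∎

*Proof of Theorem B.* If $R_3$ is coherent, then (T) holds.

Suppose instead that $R_3\to R_4=R_3\langle w\rangle$ is flat. Let $k_0,k_1,\dots$ lie in a kernel $K=\ker\phi$ over $R_3$. Rescale them by powers of $t$ so that they tend to $0$. By flatness,
$$\sum_n k_nw^n\in\ker(\phi\otimes R_4)=K\cdot R_4 .$$
Comparing coefficients of $w$ shows that all the $k_n$ lie in a finitely generated submodule of $K$. So (T) holds again. In both cases $R$ is noetherian by Theorem C.

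Applying this to each $R_n$ in place of $R$ shows that (2) and (3) each imply (1). Clearly (1) implies (2). Also (4) implies (3), because $A_{n+1}$ is the completion of the free $A_n$-module $A_n[x_{n+1}]$.

It remains to show that (1) implies (4). This is the known direction, and we include a proof. It suffices to show that if $R=A[1/t]$ is noetherian and $F$ is a flat $A$-module, then its $t$-adic completion $\widehat F$ is flat. Note that $\widehat F$ has no $t$-torsion, and that $\widehat F/t^m\widehat F=F/t^mF$ is flat over $A/t^mA$.

Let $\phi:A^p\to A$ be linear, and put $K=\ker\phi$ and $L=\ker(\phi\otimes\widehat F)$. By the equational criterion of flatness, we must show that $L=K\widehat F$.

Ideals of $R$ are closed [We, Proposition 6.17]. So the open mapping theorem gives an integer $c$ and a finitely generated submodule $K'\subseteq K$ such that
$$t^cK\subseteq K',\qquad \phi^{-1}(t^{m+c}A)\subseteq K+t^mA^p\quad\text{for all }m.$$
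Flatness modulo $t^{m+c}$ gives $L\subseteq K\widehat F+t^m\widehat F^{\,p}$. Since $\widehat F$ has no $t$-torsion, it follows that $L=K\widehat F+t^mL$ for all $m$.

In particular, $t^cL\subseteq K'\widehat F+t\cdot t^cL$. Iterating this inclusion gives $t^cL\subseteq K'\widehat F$, because $K'$ is finitely generated and $\widehat F$ is complete. Hence $L=K\widehat F+t^cL=K\widehat F$. ∎
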